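\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\mx}{\mathbf{x}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\re}{\rho_0^\ve}

\title{A short derivation of the nonlocal reaction-diffusion\\ FitzHugh-Nagumo system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Crevat, Faye and Filbet proved that a kinetic FitzHugh-Nagumo equation with strong local interactions converges to a nonlocal reaction-diffusion system. We recover their theorem from one Gr\"onwall estimate along characteristics, after subtracting an explicit corrector from each trajectory. The argument needs no propagation of moments and no compactness. It also improves the error term from $\ve^{1/(d+6)}$ to $\ve^{2/(d+6)}$.
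\end{abstract}

\section{Introduction}

In the FitzHugh-Nagumo (FHN) model \cite{FIT,NAG}, the state of a neuron is a pair $\bu=(v,w)$, made of a membrane potential and an adaptation variable. Without input it obeys $\dot v=N(v)-w$ and $\dot w=A(v,w)$, where
\[
N(v):=v-v^3,\qquad A(v,w):=\tau\,(v+a-b\,w),\qquad \tau,b\geq0,\quad a\in\R .
\]
A large network of such neurons, placed at positions $\mx\in\R^d$ and coupled by electrical synapses, is described by a density $f^\ve(t,\mx,\bu)$ which solves
\begin{equation}\label{eq:kin}
\partial_t f^\ve+\partial_v\Big(f^\ve\big[N(v)-w-(\Phi_\ve\ast\rho^\ve)\,v+\Phi_\ve\ast j^\ve\big]\Big)+\partial_w\big(f^\ve A(v,w)\big)=0 .
\end{equation}
Here $\ast$ is the convolution in $\mx$, and the macroscopic quantities are
\[
\rho^\ve:=\int f^\ve\,\md\bu,\qquad j^\ve=\rho^\ve V^\ve:=\int v f^\ve\,\md\bu,\qquad \rho^\ve W^\ve:=\int w f^\ve\,\md\bu .
\]
The kernel $\Phi_\ve:=\Psi+\ve^{-1}\delta_0$ adds a strong local coupling to a fixed lateral coupling $\Psi$. For small $\ve$, the local coupling drives all the potentials at a given position to a common value $V(t,\mx)$. The expected limit is therefore the nonlocal reaction-diffusion system
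\begin{equation}\label{eq:RD}
\left\{\begin{array}{l}
\partial_tV=N(V)-W+\cL_{\rho_0}(V),\\[3pt]
\partial_tW=A(V,W),
\end{array}\right.
\qquad\text{with}\quad \cL_\rho(V):=\Psi\ast(\rho V)-(\Psi\ast\rho)\,V .
\end{equation}

This limit was established by Crevat, Faye and Filbet \cite{CFF}, by a relative entropy method inspired by \cite{FK,KV}. They work with the equations for $(V^\ve,W^\ve)$, which are not closed because $N$ is nonlinear. To bound the closure error they propagate fourth moments, obtain a time-integrated sixth moment and a dissipation estimate, and then remove a density weight from the latter. Crevat \cite{CRE} follows a similar route for a rescaled kernel. Blaustein and Filbet \cite{BF} and Blaustein \cite{BLA} obtain finer asymptotics for the model with noise. They assume a compact spatial domain, a density bounded from below and moments bounded uniformly in $\mx$, so their results do not cover the setting of \cite{CFF}.

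Our purpose is to prove the theorem of \cite{CFF} without ever forming the closure error. We compare each trajectory of \eqref{eq:kin} directly with $(V,W)$, so that the cubic term can be handled by monotonicity. The obstacle is that the initial data are not concentrated: only their local means are close to $(V_0,W_0)$. We therefore subtract from each trajectory its initial deviation from the local mean, damped at the appropriate linear rate. This corrector has zero mean at each position, so it does not affect the macroscopic quantities. What remains is small at time zero and satisfies a closed energy inequality.

Several ingredients come from earlier work. Comparison along characteristics goes back to Dobrushin \cite{DOB}, and initial layer correctors are a classical tool in singular perturbation theory \cite{OM}. The two damping factors in our corrector also appear in the changes of variables of \cite{BF,BLA}. The separate treatment of low densities, with the same threshold, is taken from \cite[Lemma 3.4]{CFF}, and our bound on the nonlocal residual is essentially the one in that paper. The contribution here is the corrected energy \eqref{eq:E} and its estimate.

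Section \ref{sec:main} fixes the setting and states the theorem. Section \ref{sec:apriori} contains three elementary inequalities, and Section \ref{sec:proof} proves the theorem. The routine well-posedness statements are proved in two appendices, so that no result of \cite{CFF} is used.

\section{Preliminaries and main result}\label{sec:main}

Throughout, $d\geq1$, $T>0$ and $\Psi\in L^1(\R^d)$ are fixed.

\subsection{Weak solutions of the kinetic equation}

For each $\ve>0$, we assume that there is $R_0^\ve>0$ such that
\begin{equation}\label{H1}
0\leq f_0^\ve\in L^1\cap L^\infty(\R^{d+2}),\qquad f_0^\ve(\mx,\bu)=0\quad\text{for }|\bu|>R_0^\ve .
\end{equation}
The macroscopic quantities of $f_0^\ve$ are denoted by $\re,V_0^\ve,W_0^\ve$. A \emph{weak solution} of \eqref{eq:kin} is a non-negative distributional solution in $\mathscr C^0([0,T],L^1(\R^{d+2}))\cap L^\infty((0,T)\times\R^{d+2})$, equal to $f_0^\ve$ at $t=0$, whose support is bounded in $\bu$.

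We label the neurons by their initial state, and equip the labels with the finite measure $\md\mu:=f_0^\ve\,\md\mx\,\md\bu$. The norm and scalar product of $L^2(\mu)$ are written $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. For a function $g(\mx,\bu)$ we set
\[
Pg(\mx):=\frac1{\re(\mx)}\int g(\mx,\bu)\,f_0^\ve(\mx,\bu)\,\md\bu,\qquad Lg:=\Psi\ast(\re\,Pg)-(\Psi\ast\re)\,g,
\]
with $Pg=0$ where $\re=0$. The local mean $P$ is the orthogonal projection of $L^2(\mu)$ onto the functions of $\mx$ alone, and it commutes with multiplication by bounded functions of $\mx$. By Jensen's inequality it is a contraction of every $L^k(\mu)$. With this notation, the characteristic system of \eqref{eq:kin} reads
\begin{equation}\label{eq:char}
\left\{\begin{array}{ll}
\partial_t\cV=N(\cV)-\cW+L\cV-\dfrac{\re}{\ve}\,(\cV-P\cV),\qquad&\cV(0,\mx,\bu)=v,\\[6pt]
\partial_t\cW=A(\cV,\cW),&\cW(0,\mx,\bu)=w .
\end{array}\right.
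\end{equation}

\begin{prop}\label{prop:kin}
Under \eqref{H1}, system \eqref{eq:char} has a unique solution $\cV,\cW\in\mathscr C^1([0,T],L^\infty(\mu))$, and \eqref{eq:kin} has a unique weak solution. For every bounded Borel function $\varphi$,
\begin{equation}\label{eq:push}
\int\varphi\,f^\ve(t)\,\md\mx\,\md\bu=\int\varphi\big(\mx,\cV(t),\cW(t)\big)\,\md\mu .
\end{equation}
In particular $\rho^\ve=\re$, $V^\ve=P\cV$ and $W^\ve=P\cW$.
\end{prop}

This is the method of characteristics at fixed $\ve$; see Appendix \ref{app:kin}.

\subsection{Solutions of the limit system}

The limit data satisfy
\begin{equation}\label{H2}
0\leq\rho_0\in L^1\cap L^\infty(\R^d),\qquad V_0,\,W_0\in L^\infty(\R^d).
\end{equation}
The limit distribution $F$ of the adaptation variable is governed by
\begin{equation}\label{eq:F}
\left\{\begin{array}{l}
\partial_tF+\partial_w\big(A(V,w)\,F\big)=0,\\[3pt]
\rho_0\,\partial_tV=\rho_0\,\big[N(V)-W+\cL_{\rho_0}(V)\big],\\[3pt]
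\displaystyle\rho_0=\int F(t,\mx,\md w),\qquad\rho_0W=\int w\,F(t,\mx,\md w).
\end{array}\right.
\end{equation}
Here $V\in\mathscr C^1([0,T],L^\infty(\R^d))$, and $F$ is a weakly continuous curve of non-negative measures on $\R^{d+1}$ with bounded second moment in $w$. The values of $V$ and $W$ on $\{\rho_0=0\}$ play no role in \eqref{eq:F}. They are set to zero in \cite{CFF}, and we disregard them.

\begin{prop}\label{prop:lim}
Under \eqref{H2}, system \eqref{eq:RD} has a unique solution $V,W\in\mathscr C^1([0,T],L^\infty(\R^d))$ with data $(V_0,W_0)$. Suppose moreover that $F_0$ is a non-negative measure on $\R^{d+1}$ with
\begin{equation}\label{H3}
\int w^2\,\md F_0<\infty,\qquad\int F_0(\mx,\md w)=\rho_0(\mx),\qquad\int w\,F_0(\mx,\md w)=\rho_0(\mx)W_0(\mx).
\end{equation}
Then the unique solution of \eqref{eq:F} with data $(F_0,V_0)$ is $(F,V)$, where $F(t)$ is the image of $F_0$ under $(\mx,w)\mapsto(\mx,Y_t(\mx,w))$ and
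\[
Y_t(\mx,w):=W(t,\mx)+e^{-\tau bt}\,\big(w-W_0(\mx)\big).
\]
\end{prop}

The proof is in Appendix \ref{app:lim}.

\subsection{Main result}

The only bounds required uniformly in $\ve$ are
\begin{equation}\label{H4}
\|\re\|_{L^\infty}\leq M,\qquad\int\big(1+|\mx|^4+|v|^4+|w|^4\big)\,\md\mu\leq M .
\end{equation}
The initial discrepancy is measured by
\[
\Delta_\ve:=\|\re-\rho_0\|_{L^2(\R^d)}^2+\int\big(|V_0^\ve-V_0|^2+|W_0^\ve-W_0|^2\big)\,\re\,\md\mx .
\]

\begin{thm}\label{thm:main}
Assume \eqref{H1}, \eqref{H2} and \eqref{H4}. Let $f^\ve$ solve \eqref{eq:kin} and let $(V,W)$ solve \eqref{eq:RD}.
\begin{enumerate}
\item[(i)] There is a constant $C_T$ such that, for all $\ve>0$ and $t\in[0,T]$,
\[
\int\big(|V^\ve(t)-V(t)|^2+|W^\ve(t)-W(t)|^2\big)\,\re\,\md\mx\leq C_T\Big(\Delta_\ve+\min\{1,\ve\}^{2/(d+6)}\Big).
\]
\item[(ii)] Suppose also that, as $\ve\to0$, we have $\Delta_\ve\to0$ and $F_0^\ve:=\int f_0^\ve\,\md v\rightharpoonup F_0$ weakly-$\star$ as measures, with $F_0$ as in \eqref{H3}. Let $(F,V)$ solve \eqref{eq:F}. Then for every $\varphi\in\mathscr C^0_b(\R^{d+2})$,
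\begin{equation}\label{eq:weak}
\int\varphi\,f^\ve(t)\,\md\mx\,\md\bu\;\longrightarrow\;\int\varphi\big(\mx,V(t,\mx),w\big)\,F(t,\md\mx,\md w)
\end{equation}
for each $t\in(0,T]$, and strongly in $L^1(0,T)$.
\end{enumerate}
\end{thm}

The main theorem of \cite{CFF} assumes $\Delta_\ve\leq C\ve^{1/(d+6)}$, and concludes with the bound $C_T\,\ve^{1/(d+6)}$ in (i) and with convergence in $L^1_{\rm loc}(0,T)$ in (ii). It is thus contained in Theorem \ref{thm:main}. Its further hypotheses, that $\Psi$ is non-negative and symmetric and that $\nabla_\bu f_0^\ve$ is bounded, are not needed.

From now on the hypotheses of the theorem are in force. The constants $C$ and $C_T$ depend only on $d$, $\tau$, $M$ and $\|\Psi\|_{L^1}$, and for $C_T$ also on $T$ and $\|V\|_{L^\infty((0,T)\times\R^d)}$.

\section{A priori estimates}\label{sec:apriori}

None of the following estimates involves the kinetic evolution. The first says that the region of low density, where relaxation is slow, carries little initial energy.

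\begin{lem}\label{lem:low}
For all $\eta>0$, we have $\displaystyle\int_{\{\re\leq\eta\}}|\bu|^2\,\md\mu\leq C\min\{1,\eta\}^{2/(d+4)}$.
\end{lem}

\begin{proof}
Splitting at $|\mx|=R:=\eta^{-1/(d+4)}$ gives
\[
\mu(\{\re\leq\eta\})=\int_{\{\re\leq\eta\}}\re\,\md\mx\leq C\eta R^d+MR^{-4}\leq C\eta^{4/(d+4)} .
\]
This measure is also at most $M$. We conclude by the Cauchy-Schwarz inequality and \eqref{H4}.
\end{proof}

The second is a perturbed form of the monotonicity of the cube. Its last term does not depend on $p$, and this is why no moment of $f^\ve(t)$ will be needed.

\begin{lem}\label{lem:cubic}
For all real numbers $V,p,z$,
\[
p\,\big[N(V+p+z)-N(V)\big]\leq p\,(p+z)+\tfrac32\,z^2\,(V^2+z^2).
\]
\end{lem}

\begin{proof}
Put $s=p+z$. The left side equals $ps-psQ$, where $Q:=(V+s)^2+(V+s)V+V^2$ satisfies $0\leq Q\leq3(|V|+|s|)^2$. If $ps\geq0$, we are done. Otherwise $|p|+|s|=|z|$, so $|ps|\leq z^2/4$ and $Q\leq6(V^2+z^2)$.
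\end{proof}

The third concerns the lateral interactions.

\begin{lem}\label{lem:nonlocal}
We have $\|Lg\|\leq C\|g\|$ for all $g\in L^2(\mu)$. Moreover, $r:=LV-\cL_{\rho_0}(V)$ satisfies $\|r(t)\|^2\leq C_T\,\Delta_\ve$.
\end{lem}

\begin{proof}
A function $h$ of $\mx$ satisfies $\|h\|\leq M^{1/2}\|h\|_{L^2(\R^d)}$ and $\|\re h\|_{L^2(\R^d)}\leq M^{1/2}\|h\|$. Young's convolution inequality then gives $\|Lg\|\leq2M\|\Psi\|_{L^1}\|g\|$. Since $r=\cL_{\re-\rho_0}(V)$, it also gives $\|r\|\leq2M^{1/2}\|\Psi\|_{L^1}\|V\|_{L^\infty}\|\re-\rho_0\|_{L^2(\R^d)}$.
\end{proof}

\section{Energy estimate and proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Definition of the corrected energy}

Fix a threshold $\eta>0$, and let $\chi(\mx)$ be the indicator function of $\{\re>\eta\}$. We define the correctors
\[
z:=\chi\,e^{-\re t/\ve}\,(v-V_0^\ve),\qquad y:=\chi\,e^{-\tau bt}\,(w-W_0^\ve),
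\]
and then the errors and the corrected energy
\begin{equation}\label{eq:E}
p:=\cV-V-z,\qquad q:=\cW-W-y,\qquad E(t):=\|p(t)\|^2+\|q(t)\|^2 .
\end{equation}
The functions $z,y,p,q$ belong to $\mathscr C^1([0,T],L^\infty(\mu))$, which justifies the computations below. Since $V_0^\ve=Pv$ and $W_0^\ve=Pw$, we have $Pz=Py=0$, and \eqref{H4} yields
\begin{equation}\label{eq:zy}
\int(z^2+z^4)\,\md\mu\leq C\,e^{-2\eta t/\ve},\qquad\|y\|^2\leq C .
\end{equation}
Moreover $Pp=V^\ve-V$ and $Pq=W^\ve-W$, so
\begin{equation}\label{eq:dom}
\int\big(|V^\ve-V|^2+|W^\ve-W|^2\big)\,\re\,\md\mx=\|Pp\|^2+\|Pq\|^2\leq E .
\end{equation}

\subsection{Energy estimate}

\begin{prop}\label{prop:E}
For all $\ve,\eta>0$ and $t\in[0,T]$,
\[
E(t)\leq C_T\Big(\Delta_\ve+\frac\ve\eta+\min\{1,\eta\}^{2/(d+4)}\Big).
\]
\end{prop}

\begin{proof}
At time zero, $(p,q)=(V_0^\ve-V_0,\,W_0^\ve-W_0)+(I-P)\big[(1-\chi)\bu\big]$. The two terms are orthogonal, so Lemma \ref{lem:low} gives
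\begin{equation}\label{eq:E0}
E(0)\leq\Delta_\ve+C\min\{1,\eta\}^{2/(d+4)} .
\end{equation}

Next we subtract \eqref{eq:RD} from \eqref{eq:char}. Since $\cV-P\cV=(p-Pp)+z$ and $\partial_tz=-\re z/\ve$, the singular terms in $z$ cancel. Using also $\partial_ty=-\tau by$, we find
\begin{align*}
\partial_tp&=\big[N(V+p+z)-N(V)\big]-\Big[\frac\re\ve\,(p-Pp)+y\Big]+\big[L(p+z)+r-q\big],\\
\partial_tq&=\tau\,(p+z-b\,q).
\end{align*}
We pair these equations with $p$ and $q$ in $L^2(\mu)$. For the first bracket, Lemma \ref{lem:cubic} gives
\[
\big\langle p,\,N(V+p+z)-N(V)\big\rangle\leq C_T\Big(E+\int(z^2+z^4)\,\md\mu\Big).
\]
The second bracket has zero local mean, so we may replace $p$ by $\tilde p:=p-Pp$ when pairing with it. As $y$ vanishes where $\re\leq\eta$, completing the square gives
\[
-\Big\langle p,\,\frac\re\ve\,\tilde p+y\Big\rangle=-\int\Big(\frac\re\ve\,\tilde p^{\,2}+\tilde p\,y\Big)\,\md\mu\leq\frac{\ve}{4\eta}\,\|y\|^2 .
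\]
For the remaining terms, Lemma \ref{lem:nonlocal} and $b\geq0$ give
\[
\big\langle p,\,L(p+z)+r-q\big\rangle+\tau\,\langle q,\,p+z-bq\rangle\leq C_T\big(E+\|z\|^2+\Delta_\ve\big).
\]
Adding the three bounds and using \eqref{eq:zy}, we obtain
\[
E'(t)\leq C_T\Big(E(t)+\Delta_\ve+\frac\ve\eta+e^{-2\eta t/\ve}\Big).
\]
Since $\int_0^\infty e^{-2\eta t/\ve}\,\md t=\ve/(2\eta)$, Gr\"onwall's lemma and \eqref{eq:E0} finish the proof.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main} (i)]
Take $\eta=\ve^{(d+4)/(d+6)}$ if $\ve\leq1$, and $\eta=\ve$ otherwise. Proposition \ref{prop:E} becomes $E\leq C_T\big(\Delta_\ve+\min\{1,\ve\}^{2/(d+6)}\big)$, and \eqref{eq:dom} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (ii)]
Keep the same $\eta$, so that $\sup_{[0,T]}E\to0$ and $\eta/\ve\to\infty$, and fix $t\in(0,T]$. By the definitions of $p$, $q$ and $Y_t$,
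\[
\cV(t)-V(t)=p(t)+z(t),\qquad\cW(t)-Y_t=q(t)-e^{-\tau bt}q(0).
\]
In view of \eqref{eq:zy}, the $L^2(\mu)$ norms of both differences tend to zero. Let $\varphi\in\mathscr C^1_c(\R^{d+2})$ and put $\psi(\mx,w):=\varphi(\mx,V(t,\mx),Y_t(\mx,w))$. Since $\varphi$ is Lipschitz and $\mu$ has mass at most $M$, formula \eqref{eq:push} gives
\[
\int\varphi\,f^\ve(t)\,\md\mx\,\md\bu-\int\psi\,\md F_0^\ve\longrightarrow0 .
\]
By Proposition \ref{prop:lim}, the right side of \eqref{eq:weak} is $\int\psi\,\md F_0$. So we must show that $\int\psi\,\md F_0^\ve\to\int\psi\,\md F_0$, although $\psi$ need not be continuous in $\mx$.

Let $K\subset\R^d$ be a ball such that $\varphi=0$ for $\mx\notin K$, and let $\kappa>0$. In the definition of $\psi$, replace $V(t)$, $W(t)$ and $W_0$ by bounded continuous functions within distance $\kappa$ of them in $L^1(K)$. This produces $\psi_\kappa\in\mathscr C^0_c(\R^{d+1})$, for which the convergence holds by assumption. The $\mx$-marginals of $F_0^\ve$ and $F_0$ are $\re$ and $\rho_0$, so, uniformly in $\ve$,
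\[
\int|\psi-\psi_\kappa|\,\md(F_0^\ve+F_0)\leq3\,\|\nabla\varphi\|_{L^\infty}\big(M+\|\rho_0\|_{L^\infty}\big)\,\kappa .
\]
Letting $\ve\to0$ and then $\kappa\to0$ proves \eqref{eq:weak} for $\varphi\in\mathscr C^1_c$.

The total masses also converge, because $\re\to\rho_0$ in $L^2(\R^d)$ and $\int_{|\mx|>R}\re\,\md\mx\leq MR^{-4}$. For non-negative measures, convergence against $\mathscr C^1_c$ together with convergence of the masses implies convergence against $\mathscr C^0_b$. Finally, the left side of \eqref{eq:weak} is bounded by $M\|\varphi\|_{L^\infty}$, so the convergence in $L^1(0,T)$ follows by dominated convergence.
\end{proof}

\appendix

\section{Proof of Proposition \ref{prop:kin}}\label{app:kin}

Both appendices rest on two standard facts.

\medskip\noindent\textbf{(a)} \emph{Let $m$ be a measure and $\Lambda$ a bounded linear operator on $L^\infty(m)$. For any data in $L^\infty(m)$, the system $g'=N(g)-h+\Lambda g$, $h'=A(g,h)$ has a unique solution $g,h\in\mathscr C^1([0,T],L^\infty(m))$.}

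Indeed, the right side is Lipschitz on bounded sets, so the Cauchy-Lipschitz theorem applies. Since $gN(g)\leq g^2$, the quantity $n:=\|g^2+h^2\|_{L^\infty(m)}$ satisfies $n(t)\leq n(0)+c\int_0^t(1+n)$ for some constant $c$. This excludes blow-up.

\medskip\noindent\textbf{(b)} \cite[Lemma 8.1.2 and Proposition 8.1.8]{AGS} \emph{Let $B(t,\cdot)$ be a Borel vector field on $\R^k$, bounded and Lipschitz on bounded sets uniformly in $t\in[0,T]$. Let $m_t$ be non-negative measures of constant finite mass which solve $\partial_tm+\operatorname{div}(Bm)=0$ in distributions with datum $m_0$, and suppose $\int_0^T\!\int|B|\,\md m_t\,\md t<\infty$. Then $m_t$ is the image of $m_0$ under the flow of $B$, for almost every $t$.}

\medskip
System \eqref{eq:char} is well posed by (a), applied with $m=\mu$ and $\Lambda=L-\ve^{-1}\re(I-P)$. To relate it to \eqref{eq:kin}, we associate with a bounded function $j(t,\mx)$ the field
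\[
B(t,\mx,\bu):=\big(N(v)-w-(\Phi_\ve\ast\re)\,v+\Phi_\ve\ast j,\;A(v,w)\big).
\]
It is polynomial in $\bu$ with bounded coefficients, and $\bu\cdot B\leq c_\ve(1+|\bu|^2)$. Its forward flow $X_t(\mx,\bu)=(X_t^v,X_t^w)$ therefore exists on $[0,T]$, and is uniformly bounded for $|\bu|\leq R_0^\ve$.

\emph{Uniqueness.} Let $f^\ve$ be a weak solution. Test functions independent of $\bu$ give $\rho^\ve=\re$. Take $j=j^\ve$, which is bounded. For almost every $\mx$, the function $f^\ve(\cdot,\mx,\cdot)$ solves the continuity equation with field $B(\cdot,\mx,\cdot)$. By (b) and continuity in time, $f^\ve(t)$ is the image of $\mu$ under $(\mx,X_t)$ for every $t$. Hence $j^\ve=\re\,PX_t^v$, and $X$ is a bounded solution of the integral form of \eqref{eq:char}. By (a), $X=(\cV,\cW)$. This proves \eqref{eq:push}, and with it uniqueness.

\emph{Existence.} Take $j=\re P\cV$. Uniqueness for ordinary differential equations gives $X=(\cV,\cW)$ $\mu$-almost everywhere. The image of $\mu$ under $(\mx,X_t)$ thus has moments $\re$ and $j$, and it solves \eqref{eq:kin} by the chain rule. By Liouville's formula it has a density, given by
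\[
f^\ve\big(t,\mx,X_t(\mx,\bu)\big)=f_0^\ve(\mx,\bu)\,\exp\Big(-\int_0^t\operatorname{div}_\bu B\big(s,\mx,X_s(\mx,\bu)\big)\,\md s\Big)
\]
and equal to zero outside the range of the flow. This density is bounded and has bounded support in $\bu$. For fixed $B$, the formula defines a linear isometry $f_0^\ve\mapsto f^\ve(t)$ of $L^1$. Continuity in $t$ with values in $L^1$ holds for data in $\mathscr C^0_c$ by dominated convergence, and then for all data by density. \qed

\section{Proof of Proposition \ref{prop:lim}}\label{app:lim}

The first claim is (a), with Lebesgue measure and $\Lambda=\cL_{\rho_0}$. For the second, note that $\partial_tY_t=A(V,Y_t)$ and $Y_0=w$. The image $F(t)$ of $F_0$ therefore solves the first equation of \eqref{eq:F}. By \eqref{H3}, its second moment in $w$ is bounded and its first two moments are $\rho_0$ and $\rho_0W$. So $(F,V)$ solves \eqref{eq:F}.

Conversely, let $(\overline F,\overline V)$ be a solution with the same data. Disintegrating in $\mx$ and applying (b), we see that $\overline F(t)$ is the image of $F_0$ under the flow of $w\mapsto A(\overline V(t,\mx),w)$. This flow is affine in $w$, so the local mean $\overline W$ of $\overline F$ is the trajectory starting from $W_0$. Hence $(\overline V,\overline W)$ solves \eqref{eq:RD} in $L^\infty(\rho_0\,\md\mx)$, a space on which $\cL_{\rho_0}$ is well defined and bounded. By (a), $(\overline V,\overline W)=(V,W)$ almost everywhere on $\{\rho_0>0\}$, and therefore $\overline F=F$. \qed

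\begin{thebibliography}{99}

\bibitem{AGS} L.~Ambrosio, N.~Gigli and G.~Savar\'e. \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}. Second edition, Birkh\"auser, 2008.

\bibitem{BLA} A.~Blaustein. Large coupling in a FitzHugh-Nagumo neural network: quantitative and strong convergence results. arXiv:2203.14558.

\bibitem{BF} A.~Blaustein and F.~Filbet. Concentration phenomena in FitzHugh-Nagumo's equations: a mesoscopic approach. arXiv:2201.02363.

\bibitem{CRE} J.~Crevat. Asymptotic limit of a spatially-extended mean-field FitzHugh-Nagumo model. arXiv:1906.08073.

\bibitem{CFF} J.~Crevat, G.~Faye and F.~Filbet. Rigorous derivation of the nonlocal reaction-diffusion FitzHugh-Nagumo system. \emph{SIAM J. Math. Anal.} 51 (2019). Statement numbers refer to arXiv:1804.01263.

\bibitem{DOB} R.~L.~Dobrushin. Vlasov equations. \emph{Funct. Anal. Appl.} 13 (1979), 115--123.

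\bibitem{FK} A.~Figalli and M.-J.~Kang. A rigorous derivation from the kinetic Cucker-Smale model to the pressureless Euler system with nonlocal alignment. \emph{Anal. PDE} 12 (2019), 843--866.

\bibitem{FIT} R.~FitzHugh. Impulses and physiological states in theoretical models of nerve membrane. \emph{Biophys. J.} 1 (1961), 445--466.

\bibitem{KV} M.-J.~Kang and A.~F.~Vasseur. Asymptotic analysis of Vlasov-type equations under strong local alignment regime. arXiv:1412.3119.

\bibitem{NAG} J.~Nagumo, S.~Arimoto and S.~Yoshizawa. An active pulse transmission line simulating nerve axon. \emph{Proc. IRE} 50 (1962), 2061--2070.

\bibitem{OM} R.~E.~O'Malley, Jr. \emph{Singular Perturbation Methods for Ordinary Differential Equations}. Springer, 1991.

\end{thebibliography}

\end{document}
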